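\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\lra}{\longrightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\uno}{\mathbf 1}
\newcommand{\Le}{\mathbb L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathrm t}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Correspondences through curves and motives of threefolds]
{Correspondences through curves and motives of threefolds with representable zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gorchinskiy and Guletski\u\i\ describing the Chow motive of a smooth projective threefold with representable zero-cycles, over an algebraically closed field of any characteristic. Representability enters through a single computation with the diagonal, carried out modulo correspondences that pass through curves. The decomposition of the motive then follows from Poincar\'e's reducibility theorem by a Krull--Schmidt argument.
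\end{abstract}

\maketitle

\section{Introduction}
\label{s-intro}

A variety with few zero-cycles is expected to have a small motive. In dimension three this was made precise by Gorchinskiy and Guletski\u\i, \cite[Theorem 8]{GG}. They proved that zero-cycles on a smooth projective threefold $X$ over an algebraically closed field are rationally representable exactly when $M(X)$ is the sum of powers of the Lefschetz motive, the Picard and Albanese motives of $X$, and the twisted Picard motive of an abelian variety $J$, which over $\CC$ is isogenous to the intermediate Jacobian. Our aim is a simpler proof of this statement in its full generality (Theorem \ref{t-main}).

The argument in \cite{GG} obtains $J$ from the integral representability of cycles of codimension two. It compares $H^1(J)$ with $H^3(X)$ by means of Bloch's map on torsion cycles and the Merkurjev--Suslin theorem, splits off the corresponding motive, and shows that the remainder vanishes because its Chow groups do. Vial later described all motives whose Chow groups are representable in every codimension, \cite[Theorem 3.4]{V1}, see also \cite{V2}. Combined with \cite{BS}, his result gives a shorter proof for threefolds. It rests on Jannsen's semisimplicity theorem \cite{Jan}, on lifting summands from numerical to rational equivalence, and on the birational motives of \cite{KS}.

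The earlier method closest to ours is that of \cite[Theorem 2.1 and Corollary 2.2]{V3}, where the corollary is attributed to Gorchinskiy; see also \cite[Section 3]{V4} and, for threefolds with universally trivial $CH_0$, \cite[Theorem 4.2]{ACMV}. A projector that kills zero-cycles is transferred to a variety of dimension one less, and the operation is repeated for its transpose. To use this for $X$ one must first split off a summand accounting for all zero-cycles. This is done either through numerical motives, or by proving that the Albanese map is injective and computing the action of Murre's projectors on Chow groups.

We avoid that step by applying representability to the diagonal itself, before any projector is chosen. Modulo correspondences through curves, the diagonal is a cycle $R$ supported on $D\times X$ for a divisor $D$. Being symmetric and idempotent, it is then also $R^{\tp}\circ R$. This composition comes from divisors on products of surfaces, and divisors pass through curves. So $M(X)$ is a summand of a sum of twisted motives of curves (Proposition \ref{p-diagonal}), and the shape of any such summand is determined formally. The proof needs no torsion cycles, no numerical or birational motives, and no vanishing criterion for motives. Nor does it need the injectivity of the Albanese map, any information on $CH^2(X)$, or the Chow groups of Murre's projectors.

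The individual tools are known. Lemma \ref{l-split} is a case of the Krull--Schmidt theorem, cf.\ \cite{At}, and the square-zero step in its proof has an analogue in \cite[Lemma 3.3]{V1}. Lemma \ref{l-generic} is the generic point argument of Bloch and Srinivas, \cite{BS}. Composition with the transpose occurs already in \cite{GG}, and it is used in \cite{ACMV} to turn a family of one-cycles on a threefold into a divisor. Our contribution is the observation that, arranged as above, these tools prove the whole theorem.

Section \ref{s-split} fixes the notation, lists the classical facts on Picard motives that we quote, and contains the splitting lemma. Section \ref{s-rep} relates representability to correspondences through curves. The computation with the diagonal occupies Section \ref{s-diagonal}, and the theorem is stated and deduced in Section \ref{s-main}.

\section{A splitting lemma for motives}
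\label{s-split}

The ground field $k$ is algebraically closed, of any characteristic. Varieties, and in particular curves, are smooth, projective and connected. Chow groups $CH^i$ have coefficients in $\QQ$, and $A^i\subset CH^i$ is the subgroup of algebraically trivial classes. We write $H^*$ for $l$-adic cohomology, with $l$ invertible in $k$. A correspondence from $Y$ to $V$ is a class $f\in CH^*(Y\times V)$, and $f^{\tp}$ is its transpose.

We use contravariant Chow motives, as in \cite{Sch} and \cite{GG}. They form a pseudo-abelian category with unit $\uno$ and invertible Lefschetz motive $\Le$, in which
\begin{equation}
\label{e-hom}
\Hom\bigl(M(Y)\otimes\Le^m,\,M(V)\otimes\Le^n\bigr)=CH^{\dim Y+m-n}(Y\times V)\; .
\end{equation}
Let $P_V=\Pic^0(V)_{\rm red}$ be the Picard variety of $V$. The following three facts hold without any assumption on Chow groups.

\begin{itemize}
\item[(a)]
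If $\dim V=d\geq 1$, the Picard motive $M^1(V)$ and the Albanese motive $M^{2d-1}(V)\cong M^1(V)\otimes\Le^{d-1}$ are direct summands of $M(V)$, with cohomology $H^1(V)$ and $H^{2d-1}(V)$ respectively. For a curve, $M(C)\cong\uno\oplus M^1(C)\oplus\Le$. For a threefold,
\begin{equation}
\label{e-murre}
M(X)\cong\uno\oplus M^1(X)\oplus N\oplus M^5(X)\oplus\Le^3
\end{equation}
for some motive $N$. See \cite{Mur} and \cite[Sections 3 and 4]{Sch}.

\item[(b)]
There are isomorphisms
$$
\Hom(M^1(V),M^1(W))\cong\Hom(P_V,P_W)\otimes\QQ
$$
compatible with composition, \cite[Proposition 4.5]{Sch}.

\item[(c)]
An abelian variety $A$ is isogenous to its dual $P_A$ and to a product of simple abelian varieties. If $A$ is simple, $\End(A)\otimes\QQ$ is a division ring, \cite[\S 19]{Mum}. Every abelian variety is a quotient of the Jacobian of a curve, \cite[Theorem 10.1]{Mil}, hence a factor of that Jacobian up to isogeny.
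\end{itemize}

By (b), an isogeny between $P_V$ and a product $\prod A_s$ of abelian varieties gives an isomorphism
\begin{equation}
\label{e-sum}
M^1(V)\cong\bigoplus M^1(A_s)\; ,
\end{equation}
where $M^1$ of a point is zero. In particular, by (c), every Picard motive is a direct summand of the motive of a curve.

Call a motive {\em elementary} if it is $\Le^n$ or $M^1(A)\otimes\Le^n$, where $n\in\ZZ$ and $A\neq 0$ is a simple abelian variety. Its cohomology is non-zero in exactly one degree, namely $2n$ or $2n+1$. Its endomorphisms form a division ring, by (b) and (c). For a curve $C$, the motive $M(C)\otimes\Le^n$ is a finite direct sum of elementary motives, by (a), (c) and \eqref{e-sum}.

\begin{lemma}
\label{l-split}
A direct summand $P$ of a finite direct sum of elementary motives is itself a finite direct sum of elementary motives.
\end{lemma}

\begin{proof}
The hypothesis says that
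$$
\id_P=v_1u_1+\dots+v_ru_r
$$
for some morphisms $u_s:P\to E_s$ and $v_s:E_s\to P$ with $E_s$ elementary. We argue by induction on $r$. If $r=0$ then $P=0$. Otherwise consider $h=u_rv_r\in\End(E_r)$, which is either zero or invertible.

If $h=0$, then $e=v_ru_r$ has square zero. Hence
$$
\id_P=(\id_P+e)(\id_P-e)=\sum_{s<r}\bigl((\id_P+e)v_s\bigr)u_s\; ,
$$
and the induction hypothesis applies to $P$.

If $h$ is invertible, then $v_rh^{-1}u_r$ is a projector whose image is isomorphic to $E_r$. The complementary projector $q$ satisfies $u_rq=0$, so that
$$
q=\sum_{s<r}(qv_s)(u_sq)\; .
$$
Thus the induction hypothesis applies to the image $P'$ of $q$, and $P\cong E_r\oplus P'$.
\end{proof}

\section{Representability and correspondences through curves}
\label{s-rep}

As in \cite[Section 3]{GG}, the group $A^i(V)$ is {\em rationally representable} if one can find a curve $\Gamma$ and a class $z\in CH^i(\Gamma\times V)$ for which
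$$
z_*:A^1(\Gamma_\Omega)\lra A^i(V_\Omega)
$$
is onto for every algebraically closed field $\Omega\supset k$. The extensions $\Omega$ are an essential part of the definition: over $\overline{\mathbb F}_p$ itself, all groups $A^i(V)$ vanish.

\begin{lemma}
\label{l-picard}
The group $A^1(V)$ is rationally representable for every variety $V$.
\end{lemma}

\begin{proof}
By (c) there is a surjection $\alpha:J_\Gamma\to P_V$ from the Jacobian of a curve. Compose it with an Abel--Jacobi map $\Gamma\to J_\Gamma$, and let $z$ be the class of the resulting pull-back to $\Gamma\times V$ of a Poincar\'e bundle on $P_V\times V$. Then $z_*$ is the surjection $J_\Gamma(\Omega)\otimes\QQ\to P_V(\Omega)\otimes\QQ$ induced by $\alpha$.
\end{proof}

We say that a correspondence from $Y$ to $V$ {\em passes through curves} if it is a finite sum of compositions $v_s\circ u_s$, where $u_s\in CH^*(Y\times C_s)$, $v_s\in CH^*(C_s\times V)$, and the $C_s$ are curves. We write
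$$
f\equiv g
$$
when $f-g$ passes through curves. It is immediate from the definition that this relation is preserved by linear combinations, by transposition, and by composition with any correspondence on either side. Product cycles pass through curves: for $a\in CH^*(Y)$, $c\in CH^*(V)$ and a point $x$ on a curve $C$,
\begin{equation}
\label{e-product}
a\times c=([C]\times c)\circ(a\times[x])\equiv 0\; .
\end{equation}

\begin{lemma}
\label{l-generic}
Let $Y$ and $V$ be varieties of positive dimension, with $A^i(V)$ rationally representable. For every $f\in CH^i(Y\times V)$ there are a divisor $D\subset Y$ and a class $R\in CH^i(Y\times V)$ supported on $D\times V$ such that $f\equiv R$.
\end{lemma}

\begin{proof}
Fix $y\in Y(k)$, and let $f_y\in CH^i(V)$ be the restriction of $f$ to $y\times V$. By \eqref{e-product} we may subtract $[Y]\times f_y$ from $f$, and so assume that $f_y=0$.

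Let $\Omega$ be an algebraic closure of $K=k(Y)$. For an extension $F$ of $K$, denote by $f_F\in CH^i(V_F)$ the pull-back of $f$ along $\Spec(F)\to Y$. The classes $f_\Omega$ and $(f_y)_\Omega=0$ are two members of one family, parametrized by the connected variety $Y_\Omega$. Hence $f_\Omega\in A^i(V_\Omega)$. With $\Gamma$ and $z$ as in the definition of representability, we get $f_\Omega=z_*(a)$ for some $a\in CH^1(\Gamma_\Omega)$.

The class $a$ and this equality are defined over a finite extension $F$ of $K$. Push-forward from $F$ to $K$ commutes with $z_*$ and sends $f_F$ to $[F:K]\,f_K$, whether or not the extension is separable. Dividing by the degree, we obtain
$$
f_K=z_*(a')\; ,\qquad a'\in CH^1(\Gamma_K)\; .
$$
Extend $a'$ to a class $u\in CH^1(Y\times\Gamma)$ by taking closures, and put
$$
R=f-z\circ u\; .
$$
Then $R\equiv f$ and $R_K=0$. Since $CH^i(V_K)$ is the colimit of the groups $CH^i(U\times V)$ over non-empty open sets $U\subset Y$, the class $R$ vanishes on $(Y\setminus D)\times V$ for some divisor $D$. By the localization sequence, \cite[Proposition 1.8]{Ful}, it is supported on $D\times V$.
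\end{proof}

\begin{corollary}
\label{c-divisor}
For any varieties $Y$ and $V$ of positive dimension, every class in $CH^1(Y\times V)$ passes through curves.
\end{corollary}

\begin{proof}
Lemma \ref{l-generic} applies with $i=1$, by Lemma \ref{l-picard}. A divisor supported on $D\times V$ is a linear combination of the products $D'\times V$, where $D'$ runs over the components of $D$. These pass through curves by \eqref{e-product}.
\end{proof}

\section{The diagonal of a threefold}
\label{s-diagonal}

\begin{proposition}
\label{p-diagonal}
Let $X$ be a threefold with $A^3(X)$ rationally representable. Then $\Delta_X\equiv 0$, and $M(X)$ is a direct summand of a finite sum $\bigoplus_s M(C_s)\otimes\Le^{n_s}$, where the $C_s$ are curves.
\end{proposition}

\begin{proof}
By Lemma \ref{l-generic}, $\Delta_X\equiv R$ for a class $R\in CH^3(X\times X)$ supported on $D\times X$, where $D\subset X$ is a divisor. Choose desingularizations $S_m$ of the components of $D$; for surfaces they exist in every characteristic, \cite{Lip}. Let $j_m:S_m\to X$ be the natural morphism, and let $\gamma_m\in CH^3(X\times S_m)$ be the transpose of its graph. A proper surjection induces a surjection on Chow groups with rational coefficients. So there are classes $r_m\in CH^2(S_m\times X)$ with
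$$
R=\sum_m(j_m\times\id_X)_*(r_m)=\sum_m r_m\circ\gamma_m\; ,
$$
the second equality being \cite[Proposition 16.1.1]{Ful}. Therefore
$$
\Delta_X=\Delta_X^{\tp}\circ\Delta_X\equiv R^{\tp}\circ R
=\sum_{m,n}\gamma_n^{\tp}\circ(r_n^{\tp}\circ r_m)\circ\gamma_m\; .
$$
The class $r_n^{\tp}\circ r_m$ on $S_m\times S_n$ has codimension $2+2-\dim X=1$. By Corollary \ref{c-divisor} it passes through curves. Hence $\Delta_X\equiv 0$.

Write $\Delta_X=\sum_s v_s\circ u_s$ accordingly. After expanding $u_s$ and $v_s$ into homogeneous components and keeping the compositions of codimension three, we may assume that
$$
u_s\in CH^{3-n_s}(X\times C_s)\; ,\qquad v_s\in CH^{1+n_s}(C_s\times X)
$$
for some integers $n_s$. By \eqref{e-hom}, these classes define morphisms
$$
M(X)\lra\bigoplus_s M(C_s)\otimes\Le^{n_s}\lra M(X)\; ,
$$
whose composition is the identity.
\end{proof}

\section{The decomposition of $M(X)$}
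\label{s-main}

We can now prove the theorem of Gorchinskiy and Guletski\u\i.

\begin{theorem}
\label{t-main}
For a smooth projective threefold $X$ over an algebraically closed field $k$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)]
$A^3(X)$ is rationally representable;
\item[(ii)]
there are an abelian variety $J$ over $k$ and a Chow--K\"unneth decomposition
\begin{multline*}
M(X)\cong\uno\oplus M^1(X)\oplus\Le^{\oplus b}\oplus(M^1(J)\otimes\Le)\\
\oplus(\Le^2)^{\oplus b}\oplus M^5(X)\oplus\Le^3\; ,
\end{multline*}
with $b=\dim H^2(X)=\dim H^4(X)$.
\end{enumerate}
When $k=\CC$, the variety $J$ in {\rm (ii)} is isogenous to the intermediate Jacobian $J^2(X)$.
\end{theorem}

\begin{proof}
Assume (ii), and let $\Omega\supset k$ be algebraically closed. Correspondences preserve algebraic equivalence, so $P\mapsto A^3(P_\Omega)$ is an additive functor on motives. For a curve $C$, its value on $M(C)\otimes\Le^n$ is $A^{3-n}(C_\Omega)$, which is zero unless $n=2$. Each of the motives $\uno$, $M^1(X)$, $\Le$, $M^1(J)\otimes\Le$, $\Le^2$ and $\Le^3$ is a summand of some $M(C)\otimes\Le^n$ with $n\in\{0,1,3\}$. Thus only $M^5(X)$ contributes to $A^3(X_\Omega)$. The motive $M^5(X)\cong M^1(X)\otimes\Le^2$ is a summand of $M(\Gamma)\otimes\Le^2$ for some curve $\Gamma$. The projection followed by the inclusion,
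$$
M(\Gamma)\otimes\Le^2\lra M^5(X)\lra M(X)\; ,
$$
is then a class $z\in CH^3(\Gamma\times X)$, independent of $\Omega$, which maps $A^1(\Gamma_\Omega)$ onto $A^3(X_\Omega)$. This is (i).

Assume (i), and let $N$ be the summand of $M(X)$ in \eqref{e-murre}. By Proposition \ref{p-diagonal} and Lemma \ref{l-split}, $N$ is a finite direct sum of elementary motives. By (a), its cohomology is $H^2(X)\oplus H^3(X)\oplus H^4(X)$. The only elementary motives with cohomology in these degrees are $\Le$, $M^1(A)\otimes\Le$ and $\Le^2$. Consequently,
$$
N\cong\Le^{\oplus b}\oplus\Bigl(\bigoplus_s M^1(A_s)\otimes\Le\Bigr)\oplus(\Le^2)^{\oplus b'}\; ,
$$
where $b=\dim H^2(X)$ and $b'=\dim H^4(X)$. Poincar\'e duality gives $b=b'$. By \eqref{e-sum}, the middle term is $M^1(J)\otimes\Le$ for $J=\prod A_s$. Substituting in \eqref{e-murre}, we obtain the isomorphism in (ii). Its seven terms have cohomology in degrees $0,\dots,6$ respectively, so it is a Chow--K\"unneth decomposition.

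Finally, let $k=\CC$. In degree three, the Betti realization of (ii) is an isomorphism of rational Hodge structures
$$
H^1(J,\QQ)(-1)\cong H^3(X,\QQ)\; .
$$
A non-zero multiple of it maps $H^1(J,\ZZ)(-1)$ onto a subgroup of finite index in $H^3(X,\ZZ)/{\rm torsion}$. It therefore induces an isogeny of the associated complex tori, which are $\Pic^0(J)$ and $J^2(X)$. As $J$ is isogenous to $\Pic^0(J)$, the last assertion follows.
\end{proof}

Finite-dimensionality, which is deduced in \cite{GG} from the decomposition, is already a consequence of Proposition \ref{p-diagonal}.

\begin{corollary}
The motive of a smooth projective threefold over $k$ with rationally representable $A^3$ is finite-dimensional in the sense of Kimura.
\end{corollary}

\begin{proof}
Motives of curves are finite-dimensional, and this property passes to twists, finite direct sums and direct summands, \cite{Kim}.
\end{proof}

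\end{document}
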